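# A short proof of Nadin's theorem on traveling fronts in space-time periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nadin's theorem on pulsating fronts for monostable reaction-diffusion equations with space-time periodic coefficients. It covers the existence of a minimal speed, its bounds by principal eigenvalues, the exact decay of KPP fronts, and the Lipschitz regularity of the profile. Slow fronts are excluded by touching them from below with an explicit test function. All fronts are constructed from one decreasing iteration that starts at a supersolution. No regularization, energy estimate, complex eigenvalue or spreading theorem is used.

## 1. The theorem

Consider

$$
Pu:=\partial_tu-\nabla\cdot(A(t,x)\nabla u)+q(t,x)\cdot\nabla u=f(t,x,u),\qquad (t,x)\in\mathbb R\times\mathbb R^N. \tag{1}
$$

Fix $T>0$, a lattice $\Lambda\subset\mathbb R^N$ of full rank, and a unit vector $e$. A function of $(t,x)$ is *periodic* if it is invariant under $T\mathbb Z\times\Lambda$. We often write $f(s)$ for $f(t,x,s)$.

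As in [N1], we assume the following.

- The matrix $A$ is symmetric and uniformly elliptic, and $A$, $\nabla A$, $q$ are periodic and Hölder continuous.
- The function $f$, defined for $s\ge0$, satisfies $f(0)=0$. It is periodic and $\alpha$-Hölder in $(t,x)$, locally uniformly in $s$.
- Uniformly in $(t,x)$, $f$ is locally Lipschitz in $s$ and of class $C^{1,r}$ near $s=0$. (The Lipschitz condition is used in the proofs of [N1], although it is missing from the list of hypotheses there.)

We also make two structural assumptions. The first follows from Hypothesis 1 of [N1].

**(H1)** Equation (1) has a positive periodic solution $p$, and no other periodic solution with $0<u\le p$.

Put

$$
\mu(t,x)=\partial_sf(t,x,0),\qquad \eta(t,x)=\sup_{0<s<p(t,x)}\frac{f(t,x,s)}s\ \ge\ \mu(t,x).
$$

The assumptions on $f$ give

$$
|f(s)-\mu s|\le Cs^{1+r}\qquad(0\le s\le\max p). \tag{2}
$$

The values of $f/s$ at two points at a small distance $d$ differ by at most $C(\sigma^r+d^\alpha/\sigma)$, as one sees by replacing $s$ with $\max(s,\sigma)$. Taking $\sigma=d^{\alpha/2}$ shows that $f/s$, $\mu$ and $\eta$ are Hölder continuous.

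The speeds in the theorem are defined through periodic principal eigenvalues, whose basic properties we take from [N2]. For $b\in\{\mu,\eta\}$ and $\lambda\in\mathbb R$, there is a unique number $k_b(\lambda)$ for which

$$
(P-b)\big(\psi_\lambda e^{\lambda x\cdot e}\big)=k_b(\lambda)\,\psi_\lambda e^{\lambda x\cdot e}
$$

has a positive periodic solution $\psi_\lambda\in C^{1,2}$. The function $k_b$ is concave, $k_b(\lambda)/\lambda\to-\infty$ as $\lambda\to+\infty$, and $k_\eta\le k_\mu$. The second assumption, written $\lambda_1'<0$ in [N1], says that $0$ is linearly unstable.

**(H2)** $k_\mu(0)<0$.

We can therefore define

$$
c_b=\min_{\lambda>0}\frac{-k_b(\lambda)}\lambda .
$$

For $c\ge c_b$, let $\lambda_b(c)$ be the smallest positive zero of $k_b(\lambda)+c\lambda$.

A *front of speed $c$* is a bounded measurable function $\phi(z,t,x)\ge0$, periodic in $(t,x)$, with two properties:

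- $u_y(t,x)=\phi(x\cdot e+ct+y,t,x)$ solves (1) for almost every $y\in\mathbb R$;
- $\phi\to0$ as $z\to-\infty$ and $\phi-p\to0$ as $z\to+\infty$, uniformly in $(t,x)$.

This is Definition 1.2 of [N1]. Neither monotonicity nor $\phi\le p$ is required.

**Theorem.** *Assume* (H1) *and* (H2).

**(a)** *There is $c^\ast\in[c_\mu,c_\eta]$ such that a front of speed $c$ exists if and only if $c\ge c^\ast$. It can be chosen nondecreasing in $z$, with $0\le\phi\le p$, and with $u_y$ solving* (1) *for every $y$.*

**(b)** *If $f(s)\le\mu s$ for all $s\ge0$ (the KPP case), then $c^\ast=c_\mu$. For $c>c^\ast$ and $\lambda=\lambda_\mu(c)$, the front in* (a) *can be chosen so that*

$$
\phi(z,t,x)\sim\psi_\lambda(t,x)e^{\lambda z}\quad\text{as }z\to-\infty,\ \text{uniformly in }(t,x).
$$

**(c)** *If $f(s)/s$ is nonincreasing in $s$, then the fronts in* (a) *and* (b), *including the one of speed $c^\ast$, can be chosen globally Lipschitz in $(z,t,x)$, with $0\le\partial_z\phi\le\lambda_\mu(c)\,\phi$ almost everywhere.*

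This contains Theorems 2.1, 2.3, 2.6 and 2.8 and Proposition 2.2 of [N1]. That paper also has complementary results on the Cauchy problem and on cases where (H2) fails. They are neither used nor reproved here.

## 2. Earlier proofs, and what is new

Nolen, Rudd and Xin [NRX] constructed a front for space-time periodic incompressible drifts. Nadin [N1] proved the theorem above, except for existence when $c^\ast<c<c_\eta$. He regularizes the degenerate equation for $\phi$, solves it on finite cylinders, and removes the regularization by energy estimates. He deduces nonexistence from a spreading theorem, proved by continuing $k_\mu$ to complex $\lambda$. His Lipschitz bound requires an analysis of $\partial_z\phi/\phi$ at $-\infty$.

The other general approach is Weinberger's theory of order-preserving recursions [W]. It was extended to space-time periodic semiflows by Fang, Yu and Zhao [FYZ] in one dimension, and by Du, Li and Shen [DLS] in all dimensions. The full half-line of speeds in (a) is due to this theory. There the threshold is defined by an auxiliary recursion and identified with a spreading speed. The eigenvalue bounds then come from further theorems on spreading.

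In the KPP case, supercritical fronts can also be squeezed between exponential sub- and supersolutions [RSZ, NR]. Recent constructions for systems work in rational directions [GN], or treat these first and then approximate [DDG].

**What is new here is the proof.** It simplifies the earlier ones in three ways.

1. The bound $c\ge c_\mu$ follows from a second-derivative test on the front itself (Section 4). The only inputs are Harnack's inequality and the existence of $\psi_\lambda$. No Cauchy problem, truncated eigenvalue problem or limiting equation appears.
2. Existence is reduced to one criterion: a front-like supersolution of speed $c$ yields a front of speed $c$ (Section 5). The bound $c^\ast\le c_\eta$, the half-line of speeds, and minimality among nonmonotone fronts each follow in a few lines. No spreading speed has to be defined or estimated.
3. The same iteration gives (b) and (c). In particular, (c) reduces to the fact that it preserves the inequality $\phi(z+\tau,\cdot)\le e^{\lambda\tau}\phi(z,\cdot)$. The critical speed needs no separate treatment.

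Several ingredients are borrowed. Section 4 adapts Evans's perturbed test function method [E], which was applied to KPP fronts in [MS]. For time-independent media, other direct lower bounds on the speed are in [BHR, H]. Taking the maximum with a vanishing obstacle is Weinberger's device [W]. We use a multiple of the supersolution as the obstacle and iterate downward. Left limits in $y$ are used as in [FYZ]. The two-exponential subsolution in (b) is classical; see [GH, N1].

## 3. Standard parabolic facts

We use the following facts; see [F] for the first two and [AS] for the third. All solutions are classical.

**Maximum principle.** Let $\omega$ be continuous and bounded above on $[0,T]\times\mathbb R^N$, and $C^{1,2}$ for $t>0$. Suppose that $\omega(0,\cdot)\le0$ and that, for some constant $K$, $P\omega\le K\omega$ wherever $\omega>0$. Then $\omega\le0$. In particular, bounded solutions of (1) that are initially ordered stay ordered.

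**The Cauchy problem.** Let $p_0=p(0,\cdot)$ and $X=\{a\in C(\mathbb R^N):0\le a\le p_0\}$. Each $a\in X$ is the initial value of a unique solution $U[a]$ with $0\le U[a]\le p$. This solution is positive for $t>0$ unless $a=0$. It depends continuously on $a$ for locally uniform convergence. By the interior estimates, the first derivatives of a bounded solution are bounded in terms of its supremum, uniformly away from the initial time.

**Harnack's inequality.** If $u\ge0$ solves $Pu=\beta u$ on $\mathbb R\times\mathbb R^N$ with $\beta$ bounded, then for each $x_0\in\mathbb R^N$ there is $\delta\in(0,1)$ such that

$$
u(t,x)\ge\delta\,u(t-1,x+x_0)\quad\text{for all }(t,x).
$$

For a given speed $c$ and a given $b\in\{\mu,\eta\}$, we write

$$
\xi=x\cdot e+ct,\qquad E^\lambda_y=\psi_\lambda e^{\lambda(\xi+y)}.
$$

Then

$$
PE_y^\lambda=\big(b+k_b(\lambda)+c\lambda\big)E_y^\lambda,\qquad E_y^\lambda(T,\cdot)=E^\lambda_{y+cT}(0,\cdot). \tag{3}
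$$

## 4. There are no slow fronts

**Proposition 1.** *If a front of speed $c$ exists, then $c\ge c_\mu$.*

The idea is to find points where the front is small and is touched from below by an almost exponential function. A first minimization selects the exponent, and a second selects the point.

*Proof.* Fix $y$ such that $u=u_y$ solves (1). Apply Harnack's inequality with $\beta=f(u)/u$ and $x_0=(1+c)e$. The step from $(t,x)$ to $(t-1,x+x_0)$ increases $\xi$ by $1$, and $u\ge\frac12\min p$ when $\xi$ is large. Iterating gives a constant $K$ such that

$$
\log u\ge-K(1+\xi^-),\qquad\text{where } \xi^-=\max(-\xi,0). \tag{4}
$$

*Choice of the exponent.* Let $g(s)=\max(0,-1-s)^3$. This function is $C^2$, nonnegative and nonincreasing. Both $g'$ and $g''$ are bounded on every half-line $[s_0,\infty)$. Write $Y=(t,x)$ and set

$$
F_n(Y)=\log u(Y)+n\,g\big(\xi(Y)/n\big),\qquad m_n=\inf F_n .
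$$

By (4), $m_n$ is finite. Since $F_n=\log u$ on $\{\xi=-n\}$, we have $m_n\to-\infty$.

Choose $Y_n$ with $F_n(Y_n)\le m_n+1$, and put $s_n=\xi(Y_n)/n$. For large $n$ we have $F_n(Y_n)\le0$, so (4) gives $g(s_n)\le K(1+s_n^-)$. Hence $s_n$ is bounded below. Along a subsequence,

$$
-g'(s_n)\to\lambda\in[0,\infty).
$$

*Choice of the point.* Let $\psi=\psi_\lambda$ be the eigenfunction for $b=\mu$, and define

$$
h_n(Y)=-n\,g\big(\xi(Y)/n\big)-\frac{|Y-Y_n|^2}n,\qquad \Phi_n=\psi e^{h_n}.
$$

The function

$$
\log(u/\Phi_n)=F_n-\log\psi+|Y-Y_n|^2/n
$$

tends to $+\infty$ as $|Y|\to\infty$, so it attains its minimum at some point $Z_n$. Comparing its values at $Z_n$ and $Y_n$ gives

$$
F_n(Z_n)+\frac{|Z_n-Y_n|^2}n\le m_n+1+\log\frac{\max\psi}{\min\psi}.
$$

Since $F_n\ge\log u$, this implies $u(Z_n)\to0$. Since $F_n\ge m_n$, it also implies $|Z_n-Y_n|=O(\sqrt n)$. Thus $\xi(Z_n)/n-s_n\to0$, and differentiating $h_n$ gives

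$$
\partial_th_n(Z_n)\to\lambda c,\qquad\nabla h_n(Z_n)\to\lambda e,\qquad\nabla^2h_n(Z_n)\to0. \tag{5}
$$

*The second-derivative test.* A positive multiple of $\Phi_n$ touches $u$ from below at $Z_n$. Therefore, at $Z_n$,

$$
\frac{f(u)}u=\frac{Pu}u\le\frac{P\Phi_n}{\Phi_n}
=\frac{P\psi}\psi+Ph_n-A\nabla h_n\cdot\nabla h_n-2A\nabla h_n\cdot\frac{\nabla\psi}\psi .
$$

The left side is $\mu(Z_n)+o(1)$. By (5), replacing $h_n$ with $\lambda\xi$ changes the right side by $o(1)$. By (3), the right side is therefore $\mu(Z_n)+k_\mu(\lambda)+c\lambda+o(1)$. We conclude that

$$
k_\mu(\lambda)+c\lambda\ge0 .
$$

Now (H2) excludes $\lambda=0$, and so $c\ge-k_\mu(\lambda)/\lambda\ge c_\mu$. ∎

## 5. A supersolution yields a front

Let $Q:X\to X$ be the period map, $Qa=U[a](T,\cdot)$. It is continuous and order-preserving, fixes $0$ and $p_0$, and commutes with translations by $\Lambda$. The functions in $Q(X)$ have a common Lipschitz constant $M$. For functions with a common Lipschitz constant, pointwise convergence is locally uniform. Hence $Q$ commutes with all the limits taken below.

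A *chain* is a family $v=(v_y)_{y\in\mathbb R}$ in $X$ that is nondecreasing in $y$, is Lipschitz in $x$ uniformly in $y$, and satisfies

$$
v_y(x+\ell)=v_{y+\ell\cdot e}(x)\qquad(\ell\in\Lambda). \tag{6}
$$

No continuity in $y$ is required. The formula

$$
(Q_cv)_y=Qv_{y-cT}
$$

defines an order-preserving map on chains, which commutes with translations in $y$. A chain $v$ other than the constant chains $0$ and $p_0$ is called

- a *$c$-barrier* if $Q_cv\le v$;
- a *$c$-wave* if $Q_cv=v$.

**Lemma 2.** *If $v$ is a $c$-barrier, then $v_y\to0$ as $y\to-\infty$ and $v_y\to p_0$ as $y\to+\infty$.*

*Proof.* Let $a$ be either of the monotone limits $v_{\pm\infty}$. Then $a\in X$, $Qa\le a$, and $a$ is $\Lambda$-periodic by (6).

Suppose $a\ne0$. Then $a\ge Qa>0$. Let $\psi_0$ be the eigenfunction for $b=\mu$ and $\lambda=0$. For small $\varepsilon>0$ we have $\varepsilon\psi_0(0,\cdot)\le a$, and (2) and (H2) give

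$$
P(\varepsilon\psi_0)=(\mu+k_\mu(0))\,\varepsilon\psi_0\le f(\varepsilon\psi_0).
$$

By the maximum principle, the nonincreasing sequence $Q^na$ stays above $\varepsilon\psi_0(0,\cdot)$. Its limit is a positive $\Lambda$-periodic fixed point of $Q$, which equals $p_0$ by (H1). Hence $a=p_0$.

So each of $v_{\pm\infty}$ is $0$ or $p_0$. They are different, because $v_{-\infty}\le v_y\le v_{+\infty}$ and $v$ is neither constant chain. ∎

**Lemma 3.** *Every $c$-wave $v$ gives a front of speed $c$, with the properties listed in* (a) *and with $u_y(0,\cdot)=v_y$.*

*Proof.* Since $Qv_y=v_{y+cT}$, there is a unique entire solution $0\le u_y\le p$ with $u_y(nT,\cdot)=v_{y+cnT}$ for all $n\in\mathbb Z$. By comparison and uniqueness, $u_y$ is nondecreasing in $y$, and

$$
u_y(t+T,x)=u_{y+cT}(t,x),\qquad u_y(t,x+\ell)=u_{y+\ell\cdot e}(t,x).
$$

Being monotone in $y$ and continuous in $(t,x)$, it is jointly Borel measurable. Therefore

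$$
\phi(z,t,x)=u_{z-x\cdot e-ct}(t,x) \tag{7}
$$

is measurable, nondecreasing in $z$, and periodic in $(t,x)$. By periodicity, it suffices to check the limits as $z\to\pm\infty$ for $t\in[0,T]$ and $x$ in a bounded set. There they follow from Lemma 2 and continuous dependence on the initial value. ∎

**Lemma 4.** *Let $c_j\to c$. Let $v^j$ be $c_j$-barriers with a common Lipschitz constant, such that $v^j-Q_{c_j}v^j\to0$ uniformly in $(y,x)$. Then a $c$-wave exists.*

*Proof.* By Lemma 2, we can translate each $v^j$ in $y$ so that

$$
v^j_{-1}(0)\le\tfrac12p_0(0)\le v^j_1(0).
$$

Helly's selection theorem says that a uniformly bounded sequence of nondecreasing functions on $\mathbb R$ has a subsequence converging at every point. Apply it to $y\mapsto v^j_y(x)$ for each $x\in\mathbb Q^N$, and take a diagonal subsequence. By the Lipschitz bound, $v^j_y(x)$ then converges for all $(y,x)$. The limit $\tilde v$ is a chain.

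Let $\varepsilon>0$. For large $j$ we have $|c_j-c|T\le\varepsilon$, so monotonicity gives, in the limit,

$$
Q\tilde v_{y-cT-3\varepsilon}\le\tilde v_{y-2\varepsilon}\le Q\tilde v_{y-cT-\varepsilon}.
$$

Letting $\varepsilon\downarrow0$ shows that the chain $v_y=\lim_{\varepsilon\downarrow0}\tilde v_{y-\varepsilon}$ satisfies $v=Q_cv$. It is neither $0$ nor $p_0$, since $v_{-1}(0)\le\frac12p_0(0)\le v_2(0)$. ∎

**Proposition 5.** *If a $c$-barrier $w$ exists, then a $c$-wave exists.*

*Proof.* For $\kappa\in[0,1]$, consider the order-preserving map on chains

$$
R_\kappa v=\max(Q_cv,\ \kappa w).
$$

Since $R_\kappa w\le w$, the iterates $R_\kappa^nw$ are nonincreasing in $n$. Their Lipschitz constants are at most the larger of $M$ and that of $w$. They therefore converge to a chain $v^\kappa$ with the same Lipschitz bound, and

$$
v^\kappa=\max(Q_cv^\kappa,\ \kappa w),\qquad\kappa w\le v^\kappa\le w. \tag{8}
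$$

For $\kappa>0$, this shows that $v^\kappa$ is a $c$-barrier with

$$
0\le v^\kappa-Q_cv^\kappa\le\kappa\max p.
$$

Apply Lemma 4 with $\kappa=1/j$ and $c_j=c$. ∎

## 6. Proof of the theorem

Let $L$ be a Lipschitz constant of $f$ in $s$ on $[0,\max p]$.

### Part (a)

Let $W$ be the set of speeds $c$ for which a $c$-wave exists.

*Step 1: $W$ contains $[c_\eta,\infty)$.* Let $c\ge c_\eta$. Take $b=\eta$ and $\lambda=\lambda_\eta(c)$, so that $PE^\lambda_y=\eta E^\lambda_y$. Put

$$
w_y=\min\big(p_0,\ E^\lambda_y(0,\cdot)\big). \tag{9}
$$

These functions have a common Lipschitz constant, because $|\nabla E_y^\lambda|\le CE_y^\lambda$. So $w$ is a chain, and it is neither $0$ nor $p_0$.

The solution $u=U[w_y]$ satisfies $Pu\le\eta u$. The maximum principle, applied to $u-E^\lambda_y$, gives $u\le E_y^\lambda$ for $0\le t\le T$. By (3), $Qw_y\le w_{y+cT}$. Thus $w$ is a $c$-barrier, and $c\in W$ by Proposition 5.

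*Step 2: $W$ is exactly the set of speeds of fronts.* One inclusion is Lemma 3. Conversely, take any front of speed $c$, and let $u$ be one of the solutions of (1) that it defines. Put

$$
w_y(x)=\min\Big(p_0(x),\ \inf\big\{u(nT,x+\ell):\ n\in\mathbb Z,\ \ell\in\Lambda,\ cnT+\ell\cdot e\ge y\big\}\Big).
$$

This family is nondecreasing in $y$ and satisfies (6). Since $\nabla u$ is bounded, it is a chain. The limits of the front give $w_y(0)\to0$ as $y\to-\infty$ and $w_y(0)\to p_0(0)$ as $y\to+\infty$.

For every pair $(n,\ell)$ in the infimum, comparison gives

$$
Qw_y(x)\le u\big((n+1)T,x+\ell\big).
$$

The pairs $(n+1,\ell)$ are exactly those that define $w_{y+cT}$, so $Qw_y\le w_{y+cT}$. Thus $w$ is a $c$-barrier, and $c\in W$.

*Step 3: $W$ is a closed half-line.* If $v$ is a $c$-wave and $c'>c$, then $Q_{c'}v\le Q_cv=v$. Hence $c'\in W$ by Proposition 5. All waves have Lipschitz constant $M$, so $W$ is closed by Lemma 4. Step 2 and Proposition 1 give $W\subset[c_\mu,\infty)$.

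Together with Step 1, this proves that $W=[c^\ast,\infty)$ with $c_\mu\le c^\ast\le c_\eta$. Lemma 3 supplies the remaining assertions. ∎

### Part (b)

Here $\eta=\mu$, so $c^\ast=c_\mu$ by (a). Let $c>c_\mu$ and $\lambda=\lambda_\mu(c)$.

The concave function $\chi(\nu)=k_\mu(\nu)+c\nu$ is negative at $0$ and positive somewhere on $(0,\infty)$. It is therefore positive just to the right of its first positive zero $\lambda$. Choose $\rho\in(0,r]$ such that $\lambda'=(1+\rho)\lambda$ satisfies $\chi(\lambda')>0$. By (2) and the periodicity of the eigenfunctions, there is $C>0$ with

$$
f(s)\ge\mu s-Cs^{1+\rho}\quad(0\le s\le\max p),\qquad (E_y^\lambda)^{1+\rho}\le CE_y^{\lambda'}.
$$

Choose $B$ so large that $(C/B)^{1/\rho}\le\min p$ and $B\chi(\lambda')\ge C^2$, and set

$$
\theta_y=E_y^\lambda-BE_y^{\lambda'}.
$$

Wherever $\theta_y>0$, we have $\theta_y<E_y^\lambda<(C/B)^{1/\rho}\le\min p$, and (3) gives

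$$
P\theta_y=\mu\theta_y-B\chi(\lambda')E^{\lambda'}_y\le\mu\theta_y-C\theta_y^{1+\rho}\le f(\theta_y).
$$

For $a\in X$, the function $\omega=\theta_y-U[a]$ is thus bounded above and satisfies $P\omega\le L\omega$ wherever $\omega>0$. Hence

$$
a\ge\theta_y(0,\cdot)\quad\Longrightarrow\quad U[a]\ge\theta_y\ \text{ for }0\le t\le T. \tag{10}
$$

Run the iteration of Proposition 5 from the barrier (9), with $\kappa=0$. We have $w_y\ge\theta_y(0,\cdot)$ for all $y$. By (10) and (3), every iterate satisfies the same bound. The limit $v$ in (8) therefore satisfies

$$
v=Q_cv,\qquad\theta_y(0,\cdot)\le v_y\le w_y .
$$

Since $\theta_y(0,0)>0$ for very negative $y$, $v$ is a $c$-wave. By (10) and Step 1, its solutions satisfy $\theta_y\le u_y\le E^\lambda_y$ for $0\le t\le T$. By (7) and periodicity,

$$
\psi_\lambda e^{\lambda z}-B\psi_{\lambda'}e^{\lambda'z}\le\phi(z,\cdot,\cdot)\le\psi_\lambda e^{\lambda z}.
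$$

As $\lambda'>\lambda$, this proves (b). ∎

### Part (c)

If $f(s)/s$ is nonincreasing, then $\eta=\mu$ and $c^\ast=c_\mu$. Moreover, $f(\sigma s)\le\sigma f(s)$ for $\sigma\ge1$. It follows that, for $a,a'\in X$ and $\sigma\ge1$,

$$
a'\le\sigma a\quad\Longrightarrow\quad U[a']\le\sigma U[a]\ \text{ for }0\le t\le T. \tag{11}
$$

Indeed, wherever $\omega=U[a']-\sigma U[a]$ is positive, we have $P\omega\le f(U[a'])-f(\sigma U[a])\le L\omega$.

Let $c\ge c^\ast$ and $\lambda=\lambda_\mu(c)$. Consider the following property of a chain:

$$
v_{y+\tau}\le e^{\lambda\tau}v_y\qquad\text{for all }y\in\mathbb R,\ \tau\ge0. \tag{12}
$$

The barrier (9) has this property. It is preserved by $Q_c$, thanks to (11). It is also preserved by multiplication by $\kappa$, maxima, translations in $y$, and pointwise limits. These are the only operations used in Proposition 5 and Lemma 4. So the waves constructed from (9), in Step 1 of (a) and in (b), satisfy (12).

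By (11), (7) and periodicity, their profiles satisfy

$$
\phi(z,t,x)\le\phi(z+\tau,t,x)\le e^{\lambda\tau}\phi(z,t,x)\qquad(\tau\ge0).
$$

Hence $\phi$ is Lipschitz in $z$, with $0\le\partial_z\phi\le\lambda\phi\le\lambda\max p$. Equivalently, $u_y(t,x)$ is uniformly Lipschitz in $y$. It is also uniformly Lipschitz in $(t,x)$, by the interior estimates for entire solutions between $0$ and $p$. By (7), $\phi$ is globally Lipschitz. ∎

## References

[AS] D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967), 81–122.

[BHR] H. Berestycki, F. Hamel, L. Roques, *Analysis of the periodically fragmented environment model II: biological invasions and pulsating travelling fronts*, J. Math. Pures Appl. 84 (2005), 1101–1146.

[DDG] L. Deng, A. Ducrot, Q. Griette, *Front propagation into unstable states for periodic monotone reaction-diffusion systems*, arXiv:2503.11369.

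[DLS] L.-J. Du, W.-T. Li, W. Shen, *Propagation phenomena for time-space periodic monotone semiflows and applications to cooperative systems in multi-dimensional media*, J. Funct. Anal. 282 (2022), 109415.

[E] L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359–375.

[F] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.

[FYZ] J. Fang, X. Yu, X.-Q. Zhao, *Traveling waves and spreading speeds for time-space periodic monotone systems*, J. Funct. Anal. 272 (2017), 4222–4262.

[GH] J.-S. Guo, F. Hamel, *Front propagation for discrete periodic monostable equations*, Math. Ann. 335 (2006), 489–525.

[GN] L. Girardin, G. Nadin, *Planar pulsating traveling wave solutions of non-cooperative Fisher–KPP systems in space-time periodic media*, arXiv:2506.22003.

[H] F. Hamel, *Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity*, J. Math. Pures Appl. 89 (2008), 355–399.

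[MS] A. J. Majda, P. E. Souganidis, *Large scale front dynamics for turbulent reaction-diffusion equations with separated velocity scales*, Nonlinearity 7 (1994), 1–30.

[N1] G. Nadin, *Traveling fronts in space-time periodic media*, J. Math. Pures Appl. 92 (2009), 232–262; arXiv:1609.01431. Numbering follows the arXiv version.

[N2] G. Nadin, *The principal eigenvalue of a space-time periodic parabolic operator*, Ann. Mat. Pura Appl. 188 (2009), 269–295.

[NR] G. Nadin, L. Rossi, *Transition waves for Fisher–KPP equations with general time-heterogeneous and space-periodic coefficients*, Anal. PDE 8 (2015), 1351–1377.

[NRX] J. Nolen, M. Rudd, J. Xin, *Existence of KPP fronts in spatially-temporally periodic advection and variational principle for propagation speeds*, Dyn. Partial Differ. Equ. 2 (2005), 1–24.

[RSZ] N. Rawal, W. Shen, A. Zhang, *Spreading speeds and traveling waves of nonlocal monostable equations in time and space periodic habitats*, Discrete Contin. Dyn. Syst. 35 (2015), 1609–1640.

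[W] H. F. Weinberger, *On spreading speeds and traveling waves for growth and migration models in a periodic habitat*, J. Math. Biol. 45 (2002), 511–548.
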